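\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[A short proof of finite time condensation]{A short proof of finite time condensation for 4-wave kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Staffilani and Tran showed that suitable radial solutions of the 4-wave kinetic equation, for a wide class of convex dispersion relations, form a Dirac mass at the origin in finite time. They also bounded the set of times at which a solution without condensate is spread out. We give a short proof of both statements, with explicit constants. Testing the equation against $(a-\omega)_+$ gives a linear integro-differential inequality. Finitely many integrations of it bound the mass of each dyadic shell in $L^2$ of time, and condensation follows from the triangle inequality.
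\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wave kinetic equations model the slow exchange of energy between weakly interacting waves. They go back to Peierls \cite{Peierls} and Hasselmann \cite{Hasselmann}, and the physical theory is presented in \cite{Nazarenko,ZLF}. This note concerns the 4-wave equation
\begin{equation}\label{4wave}
\begin{aligned}
\partial_t f&=\mathfrak C[f],\qquad f(0,k)=f_0(k),\qquad k\in\mathbb R^3,\\
\mathfrak C[f]&=\iiint_{\mathbb R^9}\delta(k+k_1-k_2-k_3)\,\delta(\omega+\omega_1-\omega_2-\omega_3)\\
&\qquad\qquad\times\big[f_2f_3(f_1+f)-ff_1(f_2+f_3)\big]\,\dd k_1\dd k_2\dd k_3,
\end{aligned}
\end{equation}
in which $\omega=\omega(|k|)$ is the dispersion relation and a subscript $i$ means evaluation at $k_i$.

For $\omega=|k|^2$, Escobedo and Vel\'azquez \cite{EV2} proved that radial solutions can condense, that is, form a Dirac mass at $k=0$, in finite time. Analogous results for the Nordheim equation are due to them \cite{EV1} and to Lu \cite{Lu}. Staffilani and Tran \cite{ST} treated general convex dispersion relations, and data that may vanish to any finite order at the origin. Their proof combines a domain decomposition, a supersolution of a nonlocal equation, and growth lemmas for several families of sets of times. We know of no other proof of their theorem.

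The closest later work is by Luo and Liu. In \cite{LL1} they prove condensation for the quantum Boltzmann equation. For each dyadic shell, they show that a truncated exponential moment of the mass below the shell grows at a rate proportional to the squared mass of the shell. The growth is started by the quadratic collision terms, which \eqref{4wave} lacks. They then cap the logarithms of these moments, add them with weights, and keep track of the last scale at which the cap is reached. In \cite{LL2} they take $\omega=|k|^2$, insert the factor $(\omega\omega_1\omega_2\omega_3)^\beta$ with $0<\beta<1/4$ in \eqref{4wave}, and construct condensing solutions from all data with a nonzero absolutely continuous part.

Here we prove the whole theorem of \cite{ST} from one convexity inequality. The main observation is that the test functions $(a-\omega)_+$ need no modification. A shift of one of them is another one, so their moments $H(t,a)$ satisfy a linear inequality with no error term (Lemma \ref{Lemma:H}). Integrating it $n$ times bounds the time integral of the squared mass of a shell (Lemma \ref{Lemma:Growth}). This bound involves only the initial datum, so the shells can simply be added. No supersolution, special cutoff, or passage from one dyadic scale to the next is needed. For the non-condensation times, the choice of a median replaces the domain decomposition.

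Several ingredients are borrowed, although all are proved below. The positivity of the collision operator on convex functions comes from \cite{EV1,EV2,Lu} and, for general $\omega$, from \cite{ST}, where $(a-\omega)_+$ is also used to keep mass near the origin. The amplification of low frequencies by pairs of nearly equal higher frequencies is the mechanism of \cite{EV1,EV2,ST}. Its measurement by squared dyadic shell masses appears in \cite{LL1}. Summing time-integrated squares over scales is a known way to prove gelation in coagulation equations; see Escobedo, Mischler and Perthame \cite{EMP}, and Fournier \cite{Fournier}, who tests against $\min\{x,a\}$.

For other aspects of \eqref{4wave}, see \cite{GIT} on local well-posedness, \cite{ST1} on global solutions and energy transfer, and \cite{DH} on its derivation. Condensation in models with 3-wave interactions is studied in \cite{ST3,ST4}.

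\section{The Settings}

Throughout, $\omega$ is a convex function of $|k|$, differentiable for $|k|>0$, such that
\begin{equation}\label{Assumptions}
\omega(0)=0,\qquad \omega(|k|)\ge C_\omega|k|^\alpha,\qquad \mho:=\frac{|k|}{\omega'(|k|)}\ \text{ is nondecreasing},
\end{equation}
where $C_\omega>0$ and $1<\alpha\le2$. These conditions are contained in those of \cite{ST}. The further power bounds on $\omega$ and $\mho$ imposed there will not be needed.

Let $\kappa$ be the inverse function of $\omega$, so that $|k|=\kappa(\omega)$, and regard $\mho=\kappa\kappa'$ as a function of the frequency. Then $\kappa$ is concave, $\kappa^2$ is convex, and both vanish at $0$. Hence
\begin{equation}\label{Mho}
\frac{\kappa(x)^2}{2x}\ \le\ \mho(x)\ \le\ \frac{\kappa(x)^2}{x},\qquad x>0.
\end{equation}
The mass and the energy are $\mathscr M=\int f_0\,\dd k$ and $\mathscr E=\int\omega f_0\,\dd k$, both finite. To a radial $f$ we associate the measure $F(\dd\omega)=f\,|k|\,\mho\,\dd\omega$ on $[0,\infty)$, which is the image of $f\,\dd k/(4\pi)$ under $\omega$.

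We recall the weak form of the collision operator for radial $f$. The sum of two independent vectors, uniform on spheres of radii $p$ and $q$, has density $(8\pi pq|\xi|)^{-1}$ on $|p-q|\le|\xi|\le p+q$. So the mean of $\delta(k+k_1-k_2-k_3)$ over the four directions is $\ell/(16\pi|k||k_1||k_2||k_3|)$, where $\ell$ is the length of
\[
\Big[\big||k|-|k_1|\big|,\,|k|+|k_1|\Big]\cap\Big[\big||k_2|-|k_3|\big|,\,|k_2|+|k_3|\Big].
\]
When $\omega+\omega_1=\omega_2+\omega_3$, one pair of frequencies encloses the other. As $\kappa$ is increasing and concave, the interval of the enclosing pair lies inside the other interval, and $\ell=2\min\{|k|,|k_1|,|k_2|,|k_3|\}$. Passing to polar coordinates, and relabelling each cubic term so that it becomes $ff_1f_2$, we get
\[
\frac1{4\pi}\int_{\mathbb R^3}\mathfrak C[f]\,\varphi(\omega)\,\dd k=8\pi^2\iiint Q_\varphi(\omega,\omega_1,\omega_2)\,\dd F^{\otimes3}.
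\]
Here $Q_\varphi=K\Delta\varphi$ and, with $\omega_3=\omega+\omega_1-\omega_2$,
\begin{equation}\label{Kernel}
K=\frac{\mho(\omega_3)\,\kappa(\min\{\omega,\omega_1,\omega_2,\omega_3\})}{\kappa(\omega)\kappa(\omega_1)\kappa(\omega_2)},\qquad
\Delta\varphi=\varphi(\omega_2)+\varphi(\omega_3)-\varphi(\omega)-\varphi(\omega_1).
\end{equation}
We put $Q_\varphi=0$ if $\omega_3<0$, or if at least two of $\omega,\omega_1,\omega_2$ vanish. If exactly one vanishes, $K$ contains the quotient $\kappa(0)/\kappa(0)$. Reading it as $1$ or as $0$ gives the interacting or the non-interacting condensate of \cite{EV2}. Either convention may be fixed in what follows.

\begin{definition}\label{Def}
A global radial solution of \eqref{4wave} is a measurable family $(F_t)_{t\ge0}$ of nonnegative measures on $[0,\infty)$, each of mass $\mathscr M/(4\pi)$, such that
\begin{equation}\label{Weak}
\int\varphi\,\dd F_t=\int\varphi\,\dd F_0+8\pi^2\int_0^t\iiint Q_\varphi\,\dd F_s^{\otimes3}\,\dd s,\qquad t\ge0,
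\end{equation}
whenever $\varphi\circ\omega$ belongs to $C_c^2([0,\infty))$ and is constant near $0$.
\end{definition}

This class contains the mass-conserving mild radial solutions of \cite{ST}. We use measures so that an atom at the origin makes sense.

Following \cite{ST}, we define the set of non-condensation times and the first condensation time by
\[
\digamma=\{t\ge0: F_t(\{0\})=0\},\qquad T_0=\sup\{T\ge0:[0,T)\subset\digamma\}.
\]
For $R>0$, $0<\theta<1$ and an integer $\mathscr N\ge3$, let $\digamma^*_{\mathscr N,\theta,R}$ be the set of $t\in\digamma$ such that
\begin{equation}\label{Spread}
F_t\big([iR/\mathscr N,(i+3)R/\mathscr N)\big)<(1-\theta)\,F_t([0,R))\qquad\text{for } i=0,\dots,\mathscr N-3.
\end{equation}
Lebesgue measure is denoted by $\mathcal M$. We shall prove the main theorem of \cite{ST} in the following explicit form.

\begin{theorem}\label{Main}
Assume \eqref{Assumptions}, and let $(F_t)$ be a global radial solution with $F_0(\{0\})=0$.
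\begin{itemize}
\item[(i)] Let $r_0=2^{-N_0-1}$. Assume that, for some $\mathscr C_F^*>0$, $C_{ini}>0$ and $c_{ini}\ge0$,
\begin{equation}\label{Data}
F_0([0,r_0])\ge\mathscr C_F^*,\qquad F_0([0,r])\ge C_{ini}\,r^{c_{ini}}\quad\text{for }0<r<r_0.
\end{equation}
Then $T_0$ is finite, and for every integer $n>2c_{ini}$,
\begin{equation}\label{Main:1}
T_0\ \le\ \frac{400\,n^2\,r_0}{(\mathscr C_F^*)^2}\Big(\frac{\mathscr M}{C_{ini}\,r_0^{c_{ini}}}\Big)^{1/n}.
\end{equation}
In particular, $T_0\le2^{-N_0/2}$ when $N_0$ is sufficiently large.
\item[(ii)] Let $\Re>0$ and $\mathscr M_o=F_0([0,\Re])$. For all integers $m\ge1$, $\mathscr N\ge3$ and all $0<\theta<1$,
\begin{equation}\label{Main:2}
\mathcal M(\digamma^*_{\mathscr N,\theta,m\Re})
\le\frac{\mathscr N^2\,m\Re\,\mathscr M}{\theta^2\big(\frac{m-1}{m}\mathscr M_o\big)^3}
\le\frac{C_0\,(m\Re)^{2+\frac2\alpha}(\mathscr M+\mathscr E)}{(m\Re/\mathscr N)^2\,\mho(m\Re/\mathscr N)\,\theta^4\big(\frac{m-1}{m}\mathscr M_o\big)^3},
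\end{equation}
where $C_0=C_\omega^{-2/\alpha}$ and a fraction with zero denominator is $+\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\label{Remark:Threshold}
In \cite{ST}, $N_0$ is assumed to be sufficiently large, and $T_0$ is bounded in terms of $N_0,\mathscr M,\mathscr E,\alpha$. The last assertion of (i) is such a bound. How large $N_0$ must be depends on $\mathscr M$ and on the constants in \eqref{Data}. In \cite{ST} too, $C_{ini}$ and $c_{ini}$ enter the choice of the admissible scales, in the proof of the growth lemma. The appendix, which is not needed for the theorem, shows that the threshold cannot be independent of $C_{ini}$.
\end{remark}

\begin{remark}
The last proposition of \cite{ST} lets $\mathscr C_F^*$ be a constant times $2^{-\varsigma N_0}$, with $\varsigma$ small. For any $\varsigma<1/2$ and $\gamma<1-2\varsigma$, inequality \eqref{Main:1} with a large fixed $n$ then gives $T_0\le2^{-\gamma N_0}$ for large $N_0$. Finiteness of $T_0$ requires no concentration at all: \eqref{Main:1} holds for every $N_0$, and the second condition in \eqref{Data} implies the first with $\mathscr C_F^*=C_{ini}r_0^{c_{ini}}$.
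\end{remark}

\section{Non-condensation times}

\subsection{A lower bound for the nonlinearity}

\begin{lemma}\label{Lemma:Convex}
Let $\varphi$ be Lipschitz with compact support in $[0,\infty)$. Then \eqref{Weak} holds, and $t\mapsto\int\varphi\,\dd F_t$ is Lipschitz. If $\varphi$ is also convex, then for a.e.\ $t$
\begin{equation}\label{Convex}
\frac{\dd}{\dd t}\int\varphi\,\dd F_t\ \ge\ 8\iiint_{0<x\le y\le z}\frac{\varphi(z+y-x)+\varphi(z-y+x)-2\varphi(z)}{z}\,\dd F_t^{\otimes3},
\end{equation}
and the integrand is nonnegative.
\end{lemma}

\begin{proof}
{\it Step 1: Lipschitz test functions.}
Let $x\le y\le z$ be $\omega,\omega_1,\omega_2$ in increasing order, with $y>0$ and $\omega_3\ge0$. Then $\omega_2$ is within distance $y$ of $\omega$ or of $\omega_1$. This is clear if $\omega_2\le y$, and otherwise it follows from $\omega_2=z\le x+y$. Also $\omega_3\le2z$. Using \eqref{Mho} and the fact that $\kappa(s)/s$ is nonincreasing, we get
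\begin{equation}\label{Bounds}
|\Delta\varphi|\le2y\Lip\varphi,\qquad K\le\frac{\mho(2z)}{\kappa(y)\kappa(z)}\le\frac{2\kappa(z)}{z\,\kappa(y)}\le\frac2y .
\end{equation}
Thus $|Q_\varphi|\le4\Lip\varphi$. By dominated convergence, \eqref{Weak} passes to uniform limits of test functions with bounded Lipschitz constants. If $\varphi$ is constant near $0$, we mollify $\varphi\circ\omega$; the Lipschitz constants stay bounded because $\kappa$ is Lipschitz away from $0$. A general $\varphi$ is the limit of $\varphi(\max\{\cdot,\epsilon\})$ as $\epsilon\to0$. This proves the first assertion.

{\it Step 2: Convexity.}
Since $Q_\varphi$ is symmetric in its first two arguments,
\[
S=Q_\varphi(x,y,z)+Q_\varphi(y,z,x)+Q_\varphi(x,z,y)
\]
is symmetric in $x,y,z$, and its integral is three times that of $Q_\varphi$. Let $0<x\le y\le z$ and $d=y-x$. Of two pairs with the same sum, the outer pair has the larger sum of values of $\varphi$. Therefore $Q_\varphi(x,y,z)\ge0$, and the factors $\Delta\varphi$ of the other two terms satisfy
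\begin{align*}
D_+&:=\varphi(x)+\varphi(z+d)-\varphi(y)-\varphi(z)\ \ge0,\\
D_-&:=\varphi(y)+\varphi(z-d)-\varphi(x)-\varphi(z)\ \le0,\\
D_++D_-&\phantom{:}=\varphi(z+d)+\varphi(z-d)-2\varphi(z)\ \ge0.
\end{align*}
In these two terms $x$ is the smallest of the four frequencies. By the monotonicity of $\mho$ and $\kappa$, and by \eqref{Mho},
\[
S\ \ge\ \frac{\mho(z+d)D_++\mho(z-d)D_-}{\kappa(y)\kappa(z)}\ \ge\ \frac{\mho(z)}{\kappa(z)^2}\,(D_++D_-)\ \ge\ \frac{D_++D_-}{2z}.
\]
When $x=0$, either $S=0$ or the same computation applies. Hence $S\ge0$ everywhere, and we may discard the complement of $\{0<x\le y\le z\}$. As $8\pi^2/6\ge8$, this gives \eqref{Convex}.
\end{proof}

In particular, for each $a$ the function
\[
H(t,a):=\int(a-x)_+\,F_t(\dd x)
\]
is Lipschitz and nondecreasing in $t$. Consequently
\begin{equation}\label{Persist}
a\,F_t([0,a))\ \ge\ H(t,a)\ \ge\ H(0,a)\ \ge\ (a-b)\,F_0([0,b]),\qquad 0<b\le a,\quad t\ge0.
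\end{equation}

\subsection{Estimating the times of spreading}

\begin{proposition}\label{Propo:Spread}
For $R>0$, $0<\theta<1$ and $\mathscr N\ge3$,
\[
\int_{\digamma^*_{\mathscr N,\theta,R}}F_t([0,R))^3\,\dd t\ \le\ \frac{\mathscr N^2R\,\mathscr M}{\theta^2}.
\]
\end{proposition}

\begin{proof}
Let $h=R/\mathscr N$, $t\in\digamma^*_{\mathscr N,\theta,R}$ and $\mu=F_t([0,R))$. Choose a median $b\in[0,R)$, so that both $[0,b]$ and $[b,R)$ have mass at least $\mu/2$. The set $(b-h,b+h)\cap[0,R)$ lies in one of the intervals in \eqref{Spread}. Hence $[0,b-h]$ or $[b+h,R)$ has mass at least $\theta\mu/2$. In the first case take $x\in[0,b-h]$ and $y,z\in[b,R)$. In the second take $x\in[0,b]$ and $y,z\in[b+h,R)$. Requiring $y\le z$ costs at most a factor $2$, and $F_t(\{0\})=0$. So in both cases
\[
F_t^{\otimes3}\big(\{x>0,\ x+h\le y\le z<R\}\big)\ \ge\ \theta^2\mu^3/16.
\]
For $\varphi(x)=(2R-x)_+^2$, the integrand of \eqref{Convex} on this set is $2(y-x)^2/z\ge2h^2/R$. Thus
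\[
\frac{\dd}{\dd t}\int\varphi\,\dd F_t\ \ge\ \frac{h^2\theta^2}{R}\,F_t([0,R))^3\qquad\text{for a.e. }t\in\digamma^*_{\mathscr N,\theta,R}.
\]
The function $\int\varphi\,\dd F_t$ is nondecreasing and takes values in $[0,R^2\mathscr M]$. Integration in time gives the result.
\end{proof}

\section{Condensation times}

\subsection{An integro-differential inequality}

\begin{lemma}\label{Lemma:H}
For each $a>0$ and a.e.\ $t\in\digamma$,
\begin{equation}\label{Hineq}
\partial_tH(t,a)\ \ge\ 8\iint_{a\le y\le z}\frac{H\big(t,a-(z-y)\big)}{z}\,F_t(\dd y)F_t(\dd z).
\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi(x)=(a-x)_+$ in \eqref{Convex}, and keep only the region $0<x<a\le y\le z$. There $\varphi(z)=\varphi(z+y-x)=0$, so the numerator is $(a-(z-y)-x)_+$. Since $F_t(\{0\})=0$, its integral over $0<x<a$ is $H(t,a-(z-y))$.
\end{proof}

\subsection{A growth lemma}

\begin{lemma}\label{Lemma:Growth}
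Let $r>0$ and $F_0([0,r])>0$. For every integer $n\ge1$,
\begin{equation}\label{Growth}
\int_\digamma F_t([4r,8r))^2\,\dd t\ \le\ 4n^2r\,\Big(\frac{\mathscr M}{F_0([0,r])}\Big)^{1/n}.
\end{equation}
\end{lemma}

\begin{proof}
Cut $I=[4r,8r)$ into $2n$ intervals $I_i$ of length $h=2r/n$. By the Cauchy--Schwarz inequality,
\[
F_t^{\otimes2}\big(\{y,z\in I,\ 0\le z-y\le h\}\big)\ \ge\ \frac12\sum_iF_t(I_i)^2\ \ge\ \frac{F_t(I)^2}{4n}.
\]
Keep only these pairs in \eqref{Hineq}. Since $H$ is nondecreasing in both variables, we get, for each $a\in(0,4r]$ and a.e.\ $t\ge0$,
\[
\partial_tH(t,a)\ \ge\ G'(t)\,H(t,a-h),\qquad\text{where}\quad G(t):=\frac1{4nr}\int_{\digamma\cap[0,t]}F_s(I)^2\,\dd s .
\]
By \eqref{Persist}, $H(t,2r)\ge rF_0([0,r])$. Successive integrations in time therefore give
\[
H(t,2r+jh)\ \ge\ rF_0([0,r])\,\frac{G(t)^j}{j!},\qquad j=0,1,\dots,n.
\]
For $j=n$ the left side is $H(t,4r)\le r\mathscr M$. As $n!\le n^n$, it follows that $G(t)\le n\,(\mathscr M/F_0([0,r]))^{1/n}$. Now let $t\to\infty$.
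\end{proof}

\subsection{Finite time condensation}

\begin{proposition}\label{Propo:Condensation}
Assume \eqref{Data}, let $n>2c_{ini}$ be an integer, and put $B=\mathscr M/(C_{ini}r_0^{c_{ini}})$. Then
\[
\mathcal M(\digamma)\ \le\ 400\,n^2r_0B^{1/n}/(\mathscr C_F^*)^2 .
\]
\end{proposition}

\begin{proof}
Let $r_j=2^{-j}r_0$. The shells $[4r_j,8r_j)$, $j\ge2$, form a partition of $(0,2r_0)$. So \eqref{Persist} gives, for $t\in\digamma$,
\[
\tfrac12\mathscr C_F^*\ \le\ F_t([0,2r_0))\ =\ \sum_{j\ge2}F_t([4r_j,8r_j)).
\]
Take norms in $L^2(\digamma)$, and use the triangle inequality, \eqref{Growth} and \eqref{Data}:
\[
\tfrac12\mathscr C_F^*\,\mathcal M(\digamma)^{1/2}\ \le\ 2n\sqrt{r_0}\,B^{\frac1{2n}}\sum_{j\ge2}2^{-\frac j2\left(1-\frac{c_{ini}}n\right)}.
\]
The last sum is at most $\sum_{j\ge2}2^{-j/4}<5$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Since $[0,T_0)\subset\digamma$, Proposition \ref{Propo:Condensation} gives \eqref{Main:1}. For a fixed $n>2c_{ini}$, the right side of \eqref{Main:1} is a constant times $r_0^{1-c_{ini}/n}$, which is $o(2^{-N_0/2})$ as $N_0\to\infty$. This proves (i).

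For (ii), let $R=m\Re$. By \eqref{Persist}, $F_t([0,R))\ge\frac{m-1}m\mathscr M_o$ for all $t$, so Proposition \ref{Propo:Spread} gives the first inequality in \eqref{Main:2}. The second follows from $\theta<1$ and from
\[
R\,\mho(R/\mathscr N)\ \le\ R\,\mho(R)\ \le\ \kappa(R)^2\ \le\ C_0R^{2/\alpha},
\]
where we used \eqref{Assumptions} and \eqref{Mho}. \qed

\appendix
\section{The threshold for \texorpdfstring{$N_0$}{N0}}

We justify the last claim of Remark \ref{Remark:Threshold}. For the existence of global solutions with the data below, see \cite{EV2,ST1}.

\begin{proposition}
Let $\omega=|k|^2$. Fix $\mathscr M,\mathscr E>0$ and $0<r_0\le\min\{1/2,\mathscr E/\mathscr M\}$. For every $T>0$ there is a radial $f_0\in L^1$, $f_0\ge0$, of mass $\mathscr M$ and energy $\mathscr E$, which satisfies \eqref{Data} with $\mathscr C_F^*=\mathscr M/(8\pi)$, $c_{ini}=1$ and some $C_{ini}>0$, and for which every solution has $T_0\ge T$.
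\end{proposition}

\begin{proof}
Let $b=r_0/2$. Constants $C$ depend only on $b$ and $\mathscr M$. For $0<\epsilon<1/4$ put
\[
p(s)=\max\{1,(s+\epsilon)^{-1/2}\},\qquad\chi(s)=\min\{1,(s-b)^2\},\qquad\psi=\chi p.
\]
Lemma \ref{Lemma:Convex} applied to $\psi-1$, and conservation of mass, show that \eqref{Weak} holds for $\psi$.

Let $x\le y\le z$ be the arguments of $Q_\psi$ in increasing order, and let $v$ be the smallest of the four frequencies, so that $K=\frac12\sqrt{v/(xyz)}$. We claim that $|Q_\psi|\le Cp(x)p(y)p(z)$. If $y\ge\epsilon$, this follows from
\[
|\Delta\psi|\le2p(v),\qquad\sqrt{v/x}\;p(v)\le p(x),\qquad(yz)^{-1/2}\le2p(y)p(z).
\]
If $0<y<\epsilon$, then \eqref{Bounds} gives $|Q_\psi|\le C\epsilon^{-3/2}\sqrt{y/z}$, and we use $y/z\le2\epsilon/(z+\epsilon)$ and $p(x),p(y)\ge(2\epsilon)^{-1/2}$.

If $x,y,z$ are all within $b/6$ of $b$, Taylor's formula gives $|Q_\psi|\le C(z-x)^2\le C(\chi(x)+\chi(z))$. Otherwise $\chi(x)+\chi(y)+\chi(z)\ge b^2/36$. In both cases
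\[
|Q_\psi|\le C\,p(x)p(y)p(z)\,\big(\chi(x)+\chi(y)+\chi(z)\big).
\]
Since $p\le C(1+\psi)$, the function $X(t)=\int\psi\,\dd F_t$ satisfies $X'\le CX(1+X)^2$.

Write $U_{c,s}$ for the uniform probability measure on $[c-s,c+s]$. For $0<\eta<b/2$ take
\[
F_0=\frac{\mathscr M}{4\pi}\big[(1-2\eta)U_{b,\eta}+\eta\,U_{b,b}+\eta\,U_{L,b}\big],
\]
with $L\ge b$ chosen so that the energy is $\mathscr E$. Then \eqref{Data} holds with $C_{ini}=\eta\mathscr M/(4\pi r_0)$, and $X(0)\le C\eta$. If $\eta$ is small enough, independently of $\epsilon$, Gronwall's lemma gives $X\le1$ on $[0,T]$. Since $X(t)\ge b^2\epsilon^{-1/2}F_t(\{0\})$, letting $\epsilon\to0$ shows that $[0,T]\subset\digamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DH} Y.~Deng and Z.~Hani. Long time justification of wave turbulence theory. arXiv:2311.10082, 2023.

\bibitem{EMP} M.~Escobedo, S.~Mischler, and B.~Perthame. Gelation in coagulation and fragmentation models. {\em Comm. Math. Phys.}, 231:157--188, 2002.

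\bibitem{EV1} M.~Escobedo and J.~J.~L. Vel\'azquez. Finite time blow-up and condensation for the bosonic Nordheim equation. {\em Invent. Math.}, 200(3):761--847, 2015.

\bibitem{EV2} M.~Escobedo and J.~J.~L. Vel\'azquez. On the theory of weak turbulence for the nonlinear Schr\"odinger equation. {\em Mem. Amer. Math. Soc.}, 238(1124), 2015.

\bibitem{Fournier} N.~Fournier. On gelation for the Smoluchowski equation. arXiv:2501.03867, 2025.

\bibitem{GIT} P.~Germain, A.~D. Ionescu, and M.-B. Tran. Optimal local well-posedness theory for the kinetic wave equation. {\em J. Funct. Anal.}, 279(4):108570, 2020.

\bibitem{Hasselmann} K.~Hasselmann. On the non-linear energy transfer in a gravity-wave spectrum. Part 1. General theory. {\em J. Fluid Mech.}, 12(4):481--500, 1962.

\bibitem{Lu} X.~Lu. The Boltzmann equation for Bose--Einstein particles: condensation in finite time. {\em J. Stat. Phys.}, 150(6):1138--1176, 2013.

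\bibitem{LL1} S.~Luo and J.-G. Liu. Bose--Einstein condensation without an initial low-energy concentration assumption. arXiv:2609.01436, 2026.

\bibitem{LL2} S.~Luo and J.-G. Liu. Condensation and non-condensation in the quasilinear 4-wave kinetic equation. arXiv:2610.25207, 2026.

\bibitem{Nazarenko} S.~Nazarenko. {\em Wave turbulence}. Lecture Notes in Physics 825. Springer, 2011.

\bibitem{Peierls} R.~Peierls. Zur kinetischen Theorie der W\"armeleitung in Kristallen. {\em Ann. Phys.}, 395(8):1055--1101, 1929.

\bibitem{ST} G.~Staffilani and M.-B. Tran. Condensation and non-condensation times for 4-wave kinetic equations. arXiv:2407.18533, 2024.

\bibitem{ST1} G.~Staffilani and M.-B. Tran. On the energy transfer towards large values of wavenumbers for solutions of 4-wave kinetic equations. arXiv:2407.18508, 2024.

\bibitem{ST3} G.~Staffilani and M.-B. Tran. Formation of condensations for non-radial solutions to 3-wave kinetic equations. arXiv:2503.17066, 2025.

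\bibitem{ST4} G.~Staffilani and M.-B. Tran. Evolution of finite temperature Bose--Einstein condensates: some rigorous studies on condensate growth. arXiv:2512.19525, 2025.

\bibitem{ZLF} V.~E. Zakharov, V.~S. L'vov, and G.~Falkovich. {\em Kolmogorov spectra of turbulence I: Wave turbulence}. Springer, 1992.

\end{thebibliography}

\end{document}
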